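\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem{ex}[subsection]{Example}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\VV{{\mathbb V}}
\def\Aff{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\OO{\mathcal{O}}
\def\d{\partial}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Singular fibres and $D$-simplicity of section rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a section ring of a smooth complex projective variety $X$ is simple as a module over its ring of differential operators. Hsiao proved that the tangent bundle of $X$ is then big, and for del Pezzo surfaces this is the only obstruction. We show that in every dimension at least three there are Fano manifolds with big tangent bundle and no $D$-simple section ring. The new obstructions come from singular fibres. In particular, we prove that any fibration of $X$ over a curve has at most three singular fibres, and that $b_3(X)=0$ if $X$ is a Fano threefold.
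\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be an ample line bundle on a smooth complex projective variety $X$. The section ring $R(X,L)=\oplus_{m\geq 0}H^0(X,L^m)$ is called \emph{$D$-simple} if it is a simple module over its ring of differential operators. Direct summands of polynomial rings have this property~\cite[3.1]{Sm}, and Levasseur and Stafford asked which rings have it~\cite[0.13.3]{LS}. Hsiao proved that if $R(X,L)$ is $D$-simple, then the tangent bundle $T_X$ is big~\cite{Hs}. Mallory used this theorem to find Gorenstein rational singularities which are not $D$-simple~\cite{M1}. For del Pezzo surfaces bigness is also sufficient for the existence of a $D$-simple section ring~\cite{HLS,M2}. This leaves open whether Hsiao's condition characterizes the Fano manifolds with a $D$-simple section ring. We prove that it does not, in any dimension $n\geq 3$. The smallest counterexample is the blow-up of $\PP^3$ along a smooth plane cubic (see Theorem~\ref{main}). Its anticanonical ring even has differential operators of negative degree. As far as we know, all earlier proofs that a cone over a Fano manifold is not $D$-simple work by excluding such operators.

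Our method is to push a differential operator forward along a fibration and to show that its symbol vanishes at the critical values. Over a curve the order of vanishing is bounded below in terms of the monodromy of nearby cycles. It follows that a variety with a $D$-simple section ring has at most three singular fibres in any fibration over a curve, and that the local systems of such a fibration have rigid constituents (see section~\ref{curves}). Combining this with a similar estimate for conic bundles, we prove that a Fano threefold with a $D$-simple section ring has $b_3=0$. All these conditions are necessary ones; we do not obtain a full answer to the question of Levasseur and Stafford.

Several ideas come from earlier work. Langer proved that $D$-affinity descends along fibrations, and that a fibration of a $D$-affine variety over $\PP^1$ has at most two multiple fibres~\cite{La}. The base of a fibration was treated as an orbifold by Campana~\cite{Ca}, with multiplicities different from ours. The division argument in Theorem~\ref{vanishing} is an orbifold version of the method of dual varieties of minimal rational tangents~\cite{HLS,KKL}. Bigness of the tangent bundle of our threefold is due to Kim, Kim and Lee~\cite{KKL}.

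\section{Differential operators on section rings}
\subsection{Notation.}
All varieties are irreducible and defined over $\CC$. A \emph{fibration} is a morphism $f:X\to S$ of smooth projective varieties such that $f_*\OO_X=\OO_S$. For a commutative $\CC$-algebra $R$ we denote by $D(R)$ its ring of differential operators. If $R$ is finitely generated and graded, then $D(R)$ is graded.

Let $G$ be an effective divisor on a smooth variety $X$. We view a differential operator $P:\OO_X(G)\to\OO_X$ as an operator on the field $\CC(X)$. If $P$ is nonzero of order $k$, then its symbol $\sigma(P)$ is a nonzero section of $S^kT_X(-G)$. For projective $X$ the bundle $T_X$ is \emph{big} if and only if $S^kT_X(-G)$ has a nonzero section for some $k$ and some ample $G$~\cite[Section 3]{M1}.

\subsection{$D$-split varieties.}\label{split}
We call a smooth projective variety $X$ \emph{$D$-split} if for any effective divisor $G$ there is a differential operator $P:\OO_X(G)\to\OO_X$ such that $P(1)=1$. This property does not involve a polarization. Taking $G$ ample, we see that a $D$-split variety has big tangent bundle.

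\begin{prop*}
If $R=R(X,L)$ is $D$-simple for some ample $L$, then $X$ is $D$-split.
\end{prop*}
\proof
Choose $m>0$ and a nonzero $h\in R_m$ whose divisor contains $G$. There exists $\delta\in D(R)$ such that $\delta(h)=1$, and we may assume that $\delta$ is homogeneous of degree $-m$. For a homogeneous $g\in R$ of positive degree $\delta$ extends uniquely to the localization $R_g$. The extension maps $(R_g)_m=H^0(X_g,L^m)$ to $(R_g)_0=\OO(X_g)$, where $X_g=\{g\neq 0\}$. These maps glue to a differential operator $\delta:L^m\to\OO_X$. Put $P(\phi)=\delta(h\phi)$.
\qed

\subsection{Direct image.}\label{direct}
Let $f:X\to S$ be a dominant morphism, and let $P$ and $Q$ be differential operators on $\CC(X)$ and $\CC(S)$. We say that $P$ \emph{induces} $Q$ if $P(f^*g)=f^*(Qg)$ for all $g\in\CC(S)$. In this case $P^N$ induces $Q^N$ for any $N\geq 1$.

\begin{lemma*}
Let $f:X\to S$ be a fibration, and let $G$ be an effective divisor on $S$. Then any differential operator $P:\OO_X(f^*G)\to\OO_X$ induces a differential operator $Q:\OO_S(G)\to\OO_S$. In particular, if $X$ is $D$-split, then so is $S$.
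\end{lemma*}
\proof
We have $f_*\OO_X(f^*G)=\OO_S(G)$. Put $Q=f_*P$. For a local function $g$ on $S$ the commutator $[Q,g]$ is the direct image of $[P,f^*g]$. By induction on the order of $P$, the map $Q$ is a differential operator. If $P(1)=1$, then $Q(1)=1$.
\qed

\begin{ex}
Let $Y$ be a smooth cubic threefold, and let $X=\PP_Y(\OO\oplus\OO(1))$. Then $X$ is Fano, and $T_X$ is big since it contains the big line bundle $T_{X/Y}$. The bundle $T_Y$ is not big~\cite{HLS}. By Lemma~\ref{direct}, $X$ is not $D$-split. To get an example of dimension three we have to take singular fibres into account.
\end{ex}

\section{Results of Kashiwara and Malgrange on nearby cycles}
Here we recall the facts on nearby cycles that we use, and prove two simple lemmas.

\subsection{The monodromy multiplicity.}\label{mult}
Let $f:X\to C$ be a fibration over a curve, and let $c\in C$. Denote by $\psi_c$ the perverse sheaf of nearby cycles of $\CC_X[\dim X]$ along the fibre $X_c$, and by $T$ its monodromy automorphism. We define the \emph{monodromy multiplicity} $m_c$ as the degree of the minimal polynomial of $T$ in $\End(\psi_c)$. For a smooth fibre $m_c=1$.

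\begin{lemma*}
If the scheme $X_c$ is singular, then $m_c\geq 2$.
\end{lemma*}
\proof
The monodromy fixes the constant functions on any Milnor fibre, so $1$ is a root of the minimal polynomial. Suppose that $m_c=1$. Then $T=\mathrm{id}$. Let $\phi_c$ be the sheaf of vanishing cycles. The canonical map $\psi_c\to\phi_c$ and the variation $\phi_c\to\psi_c$ have composition $T-\mathrm{id}=0$. The perverse sheaf $\CC_X[\dim X]$ has no nonzero subobjects or quotients supported on $X_c$. Therefore the first map is surjective and the second is injective~\cite[3.1, 5.1]{Sa}, and $\phi_c=0$. It follows that at any point of $X_c$ the local monodromy has Lefschetz number $1$. By A'Campo's theorem~\cite{AC}, this number is $0$ at a critical point of $f$. Thus $X_c$ is smooth.
\qed

\subsection{The $V$-filtration.}\label{vfilt}
Let $f$ be a nonconstant regular function on a smooth affine variety $W$, and put $D=D(\OO(W))$. The ring $D[s]$ acts on $$M=\OO(W)[f^{-1},s]f^s.$$ Define an operator $\tau$ on $M$ by $\tau(a(s)f^s)=a(s+1)f\cdot f^s$. It is bijective, commutes with $D$, and satisfies $\tau s=(s+1)\tau$.

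\begin{thm*}\cite{Ka,Mg}
There is an exhaustive decreasing filtration of $M$ by $D[s]$-submodules $V^\alpha$, indexed by $\frac1l\ZZ$ for some $l>0$, with the following properties.
\begin{enumerate}
\item $\tau V^\alpha=V^{\alpha+1}$, and $s+\alpha$ is nilpotent on $\Gr^\alpha=V^\alpha/V^{>\alpha}$.
\item The Riemann--Hilbert correspondence takes $\oplus_{0<\alpha\leq 1}\Gr^\alpha$ to the nearby cycles of $f$ along $f=0$, and $\exp(2\pi is)$ to the monodromy.
\end{enumerate}
\end{thm*}

Return to the setting of section~\ref{mult}, with $C=\PP^1$ and $c=0$. Cover $X_0$ by finitely many affine open sets $W\subset f^{-1}(\Aff^1)$. Let $\nu_\alpha\geq 0$ be the least integer such that $(s+\alpha)^{\nu_\alpha}\Gr^\alpha=0$ on all of them. By the Theorem,
\begin{equation}\label{sum}
m_0=\sum_{0<\alpha\leq 1}\nu_\alpha.
\end{equation}

\begin{lemma}\label{lattice}
Suppose that all critical points of $f$ on $W$ lie in $f^{-1}(0)$. Then for any $e\in M$ we have $\tau^ae\in Df^s$ for all sufficiently large $a$.
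\end{lemma}
\proof
By the Nullstellensatz, there are a vector field $\xi$ and $N\geq 0$ such that $\xi(f)=f^{N+1}$. We have $s\tau^Nf^s=\xi f^s$ and $\tau f^s=f\cdot f^s$. Since $s\tau^N$ and $\tau$ commute with $D$, they preserve $Df^s$. Note that $$(s\tau^N)^i\tau^{b-iN}=s(s+N)\cdots(s+(i-1)N)\tau^b.$$ By induction on $i$, we get $s^i\tau^bf^s\in Df^s$ for $b\geq iN$. Now write $e=\sum_i g_is^i\tau^{-r}f^s$ with $g_i\in\OO(W)$. Then $\tau^ae=\sum_i g_i(s+a)^i\tau^{a-r}f^s$, and the lemma follows.
\qed

\section{Fibrations over a curve}\label{curves}

\begin{prop}\label{local}
Let $f:X\to\PP^1$ be a fibration, and let $t$ be the coordinate on $\Aff^1\subset\PP^1$. Suppose that a regular differential operator $P$ on $f^{-1}(\Aff^1)$ induces an operator $Q=q(t)\d_t^k+\dots\in\CC[t,\d_t]$ of order $k$. Then $$\ord_0q\geq k\Bigl(1-\frac1{m_0}\Bigr).$$
\end{prop}
\proof
Put $\theta=t\d_t$, and write $Q=\sum_{j\in\ZZ}t^{-j}p_j(\theta)$, where the $p_j$ are polynomials of degree at most $k$. Let $J$ be the largest $j$ with $p_j\neq 0$. Then $\ord_0q\geq k-J$, and it is enough to prove that $k\geq m_0J$.

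Choose the charts $W$ of section~\ref{vfilt} so that they meet no singular fibre other than $X_0$. For each $\alpha\in(0,1]$ with $\nu_\alpha>0$ choose a chart and an element $e_\alpha\in V^\alpha$ whose class in $\Gr^\alpha$ has annihilator $(s+\alpha)^{\nu_\alpha}$ in $\CC[s]$. By Lemma~\ref{lattice}, there is $a_0$ such that $\tau^ae_\alpha\in Df^s$ for all $a\geq a_0$ and all these $\alpha$. Choose an integer $b$ such that $f^s\in V^b$ on every chart. Then $Df^s\subset V^b$. The numbers $a_0$ and $b$ do not depend on $P$.

Consider the operator $Q^\sharp=\sum_jp_j(s)\tau^{-j}$ on $M$. We have $$Pf^s=\sum_jp_j(s)f^{s-j}=Q^\sharp f^s,$$ because the first equality is polynomial in $s$ and holds for all integers $s\geq 0$. The operator $Q^\sharp$ commutes with $D$. Hence $$Q^\sharp(Df^s)=D\cdot Pf^s\subset V^b.$$

Take an integer $a$ with $a_0\leq a\leq J+b-2$, and put $\gamma=\alpha+a-J$. Then $\gamma<b$, so $Q^\sharp\tau^ae_\alpha\in V^{>\gamma}$. On the other hand,
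$$Q^\sharp\tau^ae_\alpha\equiv p_J(s)\tau^{a-J}e_\alpha\pmod{V^{\gamma+1}}.$$
Thus $p_J(s)$ kills the class of $\tau^{a-J}e_\alpha$ in $\Gr^\gamma$. The map $\tau^{a-J}:\Gr^\alpha\to\Gr^\gamma$ is bijective and intertwines $s+\alpha$ with $s+\gamma$. It follows that $(s+\gamma)^{\nu_\alpha}$ divides $p_J$. Different pairs $(\alpha,a)$ give different $\gamma$. By~(\ref{sum}),
$$k\geq\deg p_J\geq m_0(J+b-1-a_0).$$

The operator $P^N$ induces $Q^N$, and for $Q^N$ the pair $(k,J)$ becomes $(Nk,NJ)$. Therefore $Nk\geq m_0(NJ+b-1-a_0)$ for all $N\geq 1$, and $k\geq m_0J$.
\qed

\begin{thm}\label{three}
Let $f:X\to C$ be a fibration of a $D$-split variety over a curve. Then $C\cong\PP^1$, and
$$\sum_{c\in C}\Bigl(1-\frac1{m_c}\Bigr)<2.$$
In particular, $f$ has at most three singular fibres. If there are three, their monodromy multiplicities are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
\end{thm}
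\proof
Choose a point $\infty\in C$ with smooth fibre, and an operator $P:\OO_X(f^*\infty)\to\OO_X$ with $P(1)=1$. By Lemma~\ref{direct}, it induces a nonzero operator $Q:\OO_C(\infty)\to\OO_C$. Let $k$ be its order. The symbol of $Q$ is a nonzero section of $T_C^k(-\infty)$. Thus $k>0$ and $C\cong\PP^1$. This section has $2k-1$ zeros. By Proposition~\ref{local}, it vanishes at each $c\neq\infty$ to order at least $k(1-1/m_c)$. This proves the inequality. By Lemma~\ref{mult}, each singular fibre contributes at least $1/2$ to the sum, and the last two assertions follow.
\qed

\begin{ex}
A del Pezzo surface of degree $d\leq 7$ has a conic bundle structure with $8-d$ singular fibres. We recover Mallory's theorem that for $d\leq 4$ its section rings are not $D$-simple~\cite{M1}. The surface of degree $5$ has a $D$-simple section ring~\cite{M2}, so three singular fibres do occur.
\end{ex}

\begin{corollary}
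Let $f:X\to\PP^1$ be a fibration of a $D$-split variety, and let $j:U\to\PP^1$ be the complement of its critical values. Then any irreducible constituent $\VV$ of $R^if_*\CC_{|U}$ is rigid, i.e. $H^1(\PP^1,j_*\End\VV)=0$.
\end{corollary}
\proof
Let $r$ be the rank of $\VV$, and let $T_c$ be its monodromy at $c$. Since $f$ is proper, the cohomology of a nearby fibre is the hypercohomology of $\psi_c$, up to a shift. Hence the minimal polynomial of $T_c$ has degree at most $m_c$. Let $n_{\lambda,l}$ be the number of Jordan blocks of $T_c$ with eigenvalue $\lambda$ and size at least $l$. These numbers have sum $r$, and at most $m_c$ of them are nonzero. So the centralizer of $T_c$ has dimension $z_c=\sum n_{\lambda,l}^2\geq r^2/m_c$. By Theorem~\ref{three},
$$\chi(\PP^1,j_*\End\VV)=2r^2-\sum_c(r^2-z_c)>0.$$
The left hand side equals $2-h^1$, and $h^1$ is even~\cite[Chapter 1]{Katz}. Thus $h^1=0$.
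\qed

\section{Conic bundles over projective space}
\subsection{A valuation on symbols.}\label{valuation}
Let $\Delta=\{F=0\}\subset\PP^r$ be a smooth hypersurface of degree $d$, where $r\geq 2$. Fix an open set $U$ which meets $\Delta$, a trivialization of $\OO(1)$ on $U$, and \'etale coordinates $t,y_1,\dots,y_{r-1}$ on $U$ such that $\Delta\cap U=\{t=0\}$. Denote by $\xi$ and $\eta_i$ the symbols of $\d_t$ and $\d_{y_i}$. A section of $S^kT_{\PP^r}(-e)$ has the form $\sigma=\sum_{a+|\beta|=k}\sigma_{a,\beta}\xi^a\eta^\beta$ on $U$. Put
$$\val(\sigma)=\min_{a,\beta}\,(2\ord_\Delta\sigma_{a,\beta}-a).$$
This is a monomial valuation on the polynomial ring $\CC(\PP^r)[\xi,\eta]$. In particular, $\val(\sigma\sigma')=\val(\sigma)+\val(\sigma')$.

Let $f$ be a morphism from a smooth variety of dimension $r+1$ to $\PP^r$. We call a point $x\in f^{-1}(\Delta\cap U)$ a \emph{node} if there are \'etale coordinates $z_1,z_2,y_1,\dots,y_{r-1}$ at $x$ such that $z_1(x)=z_2(x)=0$, $f^*t=z_1z_2$ and $f^*y_i=y_i$.

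For example, let $Y\to\PP^r$ be a $\PP^1$-bundle, and let $\Gamma\subset Y$ map isomorphically onto $\Delta$. Locally $\Gamma=\{t=z_1=0\}$ for a suitable fibre coordinate $z_1$. So the blow-up of $Y$ along $\Gamma$ has a node over each point of $\Delta\cap U$. It lies in the chart $t=z_1z_2$.

\begin{lemma}\label{node}
Suppose that $P$ is regular at a node $x$ and induces an operator $Q$ regular at $f(x)$. Then $\val(\sigma(Q))\geq 0$.
\end{lemma}
\proof
Put $\theta=t\d_t$ and $[a]_l=a(a-1)\cdots(a-l+1)$. Expand both operators in formal series:
$$P=\sum c_{ijpq}\,z_1^iz_2^j\d_{z_1}^p\d_{z_2}^q,\qquad Q=\sum_l t^{-l}p_l(\theta).$$
Here the $c_{ijpq}$ and the coefficients of the polynomials $p_l$ are differential operators in the variables $y$. Apply $P$ and $Q$ to $t^ah(y)$, and compare the coefficients of $(z_1z_2)^{a-l}$. We get
$$p_l(a)=\sum_{p-i=q-j=l}c_{ijpq}\,[a]_p[a]_q.$$
In this sum $p,q\geq l$. Hence for $l>0$ the polynomial $p_l(\theta)$ is divisible by $[\theta]_l^2$. It follows that if $t^{-l}\theta^a\d_y^\beta$ occurs in $Q$ and has the maximal order $a+|\beta|$, then $a\geq 2l$. For $l\leq 0$ this inequality is trivial. The symbol of such a term is $t^{a-l}\xi^a\eta^\beta$, and $2(a-l)-a\geq 0$.
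\qed

\begin{thm}\label{vanishing}
Suppose that $d\geq 3$ and $e>0$. If $\sigma\in H^0(\PP^r,S^kT_{\PP^r}(-e))$ and $\val(\sigma)\geq 0$, then $\sigma=0$.
\end{thm}
\proof
Take a counterexample $(k,e,\sigma)$ with minimal $k$. Let $\Phi\subset\PP^r\times(\PP^r)^\vee$ be the variety of pairs of a point and a hyperplane through it. Then $\sigma$ is a section of $\OO_\Phi(k-e,k)$. The dual variety $\Delta^\vee=\{F^\vee=0\}$ is an irreducible hypersurface of degree $d^*=d(d-1)^{r-1}$. Note that $d^*$ is even and $d^*\geq 6$. We view $F^\vee$ as a section of $\OO_\Phi(0,d^*)$, i.e. of $S^{d^*}T_{\PP^r}(-d^*)$.

First, we prove that $F^\vee$ divides $\sigma$. Let $\Lambda$ be the tangent hyperplane to $\Delta$ at a point $x\in\Delta\cap U$. Near $x$ it is an analytic graph $t=\phi(y)$, where $\phi$ vanishes at $x$ to order at least $2$. Its conormal bundle is spanned by $dt-d\phi$. Thus the restriction of $\sigma$ to $\Lambda\times\{\Lambda\}\subset\Phi$ is locally
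$$\sum_{a+|\beta|=k}\sigma_{a,\beta}(\phi(y),y)\prod_i(-\d_{y_i}\phi)^{\beta_i}.$$
Since $\val(\sigma)\geq 0$, the first factor of each term vanishes at $x$ to order at least $a$. The product vanishes to order at least $|\beta|$. So we have a section of $\OO_\Lambda(k-e)$ which vanishes at $x$ to order at least $k$, and it is zero. The subvarieties $\Lambda\times\{\Lambda\}$ sweep out a dense subset of the prime divisor $\{F^\vee=0\}\subset\Phi$. Hence $k\geq d^*$ and $\sigma=F^\vee\sigma_1$, where $\sigma_1$ is a section of $S^{k-d^*}T_{\PP^r}(d^*-e)$.

Next, we claim that $\val(F^\vee)\leq 2-d^*$. Let $x\in\Delta$ be general. By biduality, the hyperplane $x^\vee\subset(\PP^r)^\vee$ is tangent to $\Delta^\vee$ at the general point $\Lambda$. The hypersurface $\Delta^\vee$ is not linear, so its second fundamental form at $\Lambda$ is nonzero. Thus the restriction of $F^\vee$ to $x^\vee$ has multiplicity exactly $2$ at $\Lambda$. In the coordinates $(\xi:\eta)$ on $x^\vee$ the point $\Lambda$ is given by $\eta=0$. It follows that for some $\beta$ with $|\beta|=2$ the coefficient of $\xi^{d^*-2}\eta^\beta$ in $F^\vee$ does not vanish at $x$. This proves the claim.

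Put $h=(d^*-2)/2$. By the claim, $\val(\sigma_1)\geq 2h$. Therefore $\sigma_1=F^h\sigma_2$, where $\val(\sigma_2)\geq 0$, and $\sigma_2$ is a nonzero section of $S^{k-d^*}T_{\PP^r}(-e')$ with
$$e'=e+dh-d^*\geq e+(d^*-6)/2>0.$$
This contradicts the choice of $k$.
\qed

\begin{corollary}\label{conic}
Let $Y\to\PP^r$ be a $\PP^1$-bundle, where $r\geq 2$. Suppose that $\Gamma\subset Y$ maps isomorphically onto a smooth hypersurface of degree at least $3$. Then the blow-up $X$ of $Y$ along $\Gamma$ is not $D$-split.
\end{corollary}
\proof
Let $f:X\to\PP^r$ be the projection, and let $G$ be a hyperplane. An operator $P:\OO_X(f^*G)\to\OO_X$ with $P(1)=1$ would induce a nonzero operator $Q:\OO(G)\to\OO$. By Lemma~\ref{node}, applied to a node outside $f^{-1}(G)$, we have $\val(\sigma(Q))\geq 0$. This contradicts Theorem~\ref{vanishing}.
\qed

\section{Fano manifolds}
\subsection{Big tangent bundle without $D$-simplicity.}\label{main}
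Let $3\leq d\leq n$, and let $F(x_1,\dots,x_n)$ be a form of degree $d$ which defines a smooth hypersurface $\Delta\subset\PP^{n-1}$. Let $X$ be the blow-up of $\PP^n$ along $\Gamma=\{x_0=F=0\}$. Denote by $H$ the pullback of a hyperplane, and by $E$ the exceptional divisor. The linear systems $|H|$ and $|dH-E|$ embed $X$ in a product of projective spaces. Thus $-K_X=(n+1-d)H+(dH-E)$ is ample, and $X$ is a Fano manifold of dimension $n$ and Picard number two.

\begin{thm*}
\begin{enumerate}
\item The ring $R(X,-K_X)$ has a nonzero differential operator of degree $-1$, and $T_X$ is big.
\item The variety $X$ is not $D$-split. In particular, no section ring of $X$ is $D$-simple, and none is a direct summand of a polynomial ring.
\end{enumerate}
\end{thm*}
\proof
We prove $(1)$. The ideal $I=(x_0,F)$ is generated by a regular sequence, and its powers are saturated. So its extended Rees algebra is
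$$A=\CC[x_1,\dots,x_n,u,v,w]/(uv-F)\cong\bigoplus_{a,b\in\ZZ}H^0(X,aH-bE),$$
where $x_0=uw$. The elements $x_i$, $u$, $v$ and $w$ have degrees $H$, $E$, $dH-E$ and $H-E$. Put $F_i=\d F/\d x_i$, and consider the derivations
$$\zeta_i=u\,\d_{x_i}+F_i\,\d_v$$
of $A$. They have degree $E-H$ and kill $u$ and $w$. On $A[u^{-1}]=\CC[x_1,\dots,x_n,w,u^{\pm1}]$ they act as $u\,\d_{x_i}$, so they commute.

Let $F^\vee$ be the equation of the dual hypersurface of $\Delta$, and let $d^*$ be its degree. On $A/uA=\CC[x_1,\dots,x_n,v,w]/(F)$ the operator $F^\vee(\zeta_1,\dots,\zeta_n)$ acts as $F^\vee(F_1,\dots,F_n)\,\d_v^{d^*}$. This is zero, because $F$ divides $F^\vee(F_1,\dots,F_n)$. Thus
$$\Theta=u^{-1}F^\vee(\zeta_1,\dots,\zeta_n)$$
preserves $A$. It is a differential operator of degree $-d^*(H-E)-E$. The operator $\delta=w^{nd^*-n-1}\Theta^n$ has degree $-(n+1)(H-E)-nE=K_X$. Hence it restricts to a differential operator of degree $-1$ on $R(X,-K_X)\subset A$.

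This restriction is nonzero. Indeed, choose a form $g(x_1,\dots,x_n)$ of degree $nd^*$ such that $F^\vee(\d_x)^ng\neq 0$. Then $gw^{d^*}$ has degree $-d^*K_X$, and $\delta(gw^{d^*})\neq 0$. The existence of an operator of negative degree on a section ring implies that $T_X$ is big~\cite[Theorem 4.1]{M1}.

We prove $(2)$. Let $o=(1:0:\dots:0)$. The projection from $o$ gives a morphism $f:X\setminus\{o\}\to\PP^{n-1}$. The blow-up of $\PP^n$ at $o$ is a $\PP^1$-bundle over $\PP^{n-1}$, and $\Gamma$ maps isomorphically onto $\Delta$. By section~\ref{valuation}, $f$ has a node over a general point of $\Delta$. The group $\Gm$ acts on $X$ by scaling $x_0$, and the invariant rational functions are exactly the pullbacks from $\PP^{n-1}$.

Let $G\subset\PP^{n-1}$ be a hyperplane, and let $G'\subset X$ be the closure of $f^*G$. Suppose that there is an operator $P:\OO_X(G')\to\OO_X$ with $P(1)=1$. The operators $\OO_X(G')\to\OO_X$ of bounded order form a finite-dimensional algebraic representation of $\Gm$. The invariant component of $P$ also takes $1$ to $1$, so we may assume that $P$ is invariant. Then $P$ preserves invariant rational functions, and induces an operator $Q$ on $\CC(\PP^{n-1})$ with $Q(1)=1$. The strict transform of the hyperplane $x_0=0$ is a section of $f$. Restricting $P(f^*g)$ to this section, we see that $Q$ maps $\OO(G)$ to $\OO$. By Lemma~\ref{node}, $\val(\sigma(Q))\geq 0$, which contradicts Theorem~\ref{vanishing}. The remaining assertions follow from Proposition~\ref{split} and~\cite[3.1]{Sm}.
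\qed

\begin{rem*}
The bound $n\geq 3$ cannot be improved. A del Pezzo surface has big tangent bundle if and only if its degree is at least $5$~\cite{HLS}. In this case it has a section ring which is a direct summand of a regular ring and is $D$-simple~\cite{M2}.
\end{rem*}

\subsection{Fano threefolds.}
We use the classification and the numbering of Mori and Mukai~\cite{MM}, and the following results on smooth Fano threefolds.
\begin{enumerate}
\item[(a)] If the Picard number of $X$ is one and $T_X$ is big, then $X$ is $\PP^3$, the quadric, or the quintic del Pezzo threefold $V_5$~\cite[Corollary 1.2]{HL}.
\item[(b)] If the Picard number of $X$ is two, then $T_X$ is big if and only if $(-K_X)^3\geq 34$~\cite[Main Theorem]{KKL}.
\item[(c)] If $X$ has a fibration over a curve whose general fibre is a del Pezzo surface of degree at most $4$, then $T_X$ is not big~\cite[Proposition 2.8]{KKL}.
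\end{enumerate}

\begin{thm*}
Let $X$ be a smooth Fano threefold. If $X$ is $D$-split, in particular if it has a $D$-simple section ring, then $b_3(X)=0$.
\end{thm*}
\proof
The bundle $T_X$ is big, and the three varieties in (a) have $b_3=0$. The only family with Picard number two, $(-K_X)^3\geq 34$ and $b_3\neq 0$ is No.~2.28. It consists of the blow-ups of $\PP^3$ along plane cubics, and is excluded by Theorem~\ref{main}. There are eleven families with larger Picard number and $b_3\neq 0$, and we divide them into three groups.

The threefolds of families 3.4, 3.6, 3.11 and 3.14 have birational morphisms onto threefolds of families 2.18, 2.25, 2.25 and 2.28 respectively. The latter have $b_3\neq 0$, so they are not $D$-split, and Lemma~\ref{direct} applies.

A threefold of family 3.1 or 3.2 is a conic bundle over $\PP^1\times\PP^1$ with discriminant of bidegree $(4,4)$ or $(2,5)$. One of the projections to $\PP^1$ is a fibration into del Pezzo surfaces of degree $4$ or $3$. These families are excluded by (c).

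In the remaining families $X$ is the blow-up of a $\PP^1$-bundle $Y\to S$ along a smooth curve $\Gamma$ of positive genus. The table gives $Y$, $S$ and the genus.
$$\begin{array}{c|c|c|c}
\text{No.}&Y&S&g(\Gamma)\\ \hline
3.3&\PP^1\times\PP^2&\PP^2&3\\
3.7&\PP(T_{\PP^2})&\PP^2&1\\
3.9&\PP(\OO\oplus\OO(2))&\PP^2&3\\
4.1&\PP^1\times\PP^1\times\PP^1&\PP^1\times\PP^1&1\\
4.2&\PP(\OO\oplus\OO(1,1))&\PP^1\times\PP^1&1
\end{array}$$
If a fibre of $Y\to S$ met $\Gamma$ in a scheme of length at least $2$, its strict transform would have non-positive anticanonical degree. Thus $\Gamma$ maps isomorphically onto a smooth curve $\Delta\subset S$. If $S=\PP^2$, then $\deg\Delta\geq 3$, and Corollary~\ref{conic} applies. Otherwise $\Delta$ has bidegree $(2,2)$, and a projection $\Delta\to\PP^1$ has four branch points. At the singular point of the conic over a point of $\Delta$, the image of the differential of $X\to S$ is the tangent line to $\Delta$. So the composition $X\to S\to\PP^1$ has a singular fibre over each branch point. This contradicts Theorem~\ref{three}.
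\qed

\begin{rem*}
We do not know whether a Fano threefold with big tangent bundle and $b_3=0$ always has a $D$-simple section ring. In particular, our arguments do not decide this for $V_5$.
\end{rem*}

\end{document}
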